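\documentclass{amsart}

\usepackage{amssymb,latexsym}

\begin{document}

\title{\bf The composition conjecture holds at the second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 34C07; Secondary 30D05, 34M35}

\keywords{Center problem; polynomial Abel equation; polynomial moment problem;
Melnikov functions; compositions; monodromy}

\begin{abstract}
The composition conjecture for the polynomial moment problem is known to be
false. We prove that it becomes true, for complex polynomials of all degrees,
when the second Melnikov function is required to vanish along with the moments.
More generally, we find the exact order of the first non-zero Melnikov function
for an arbitrary deformation of either coefficient of the Abel equation away
from zero.
\end{abstract}

\maketitle

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\A{{\mathcal P}}
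\def\O{{\mathcal O}}
\def\e{\varepsilon}
\def\rk{{\rm rk\,}}
\def\lcm{{\rm lcm}}

Let $P$ be a non-constant complex polynomial and let $P(a)=P(b)$, $a\neq b$.
This note is about the equations
\begin{align}
y'&=P'y^2+Q'y^k, \qquad k\geq 3, \label{e1}\\
y'&=P'y^3+Q'y^2, \label{e2}
\end{align}
which include both forms of the polynomial Abel equation, and about the
following question: {\it to what order in the polynomial $Q$ can the
displacement $y(b)-y(a)$ of the solutions near $y=0$ vanish?}

Put $h=P+1/y$ and $\alpha=2-k$ for \eqref{e1}, and $h=P+1/(2y^2)$ and
$\alpha=1/2$ for \eqref{e2}. Then $dh=\kappa(h-P)^\alpha dQ$ with a constant
$\kappa\ne0$. Successive approximations give
$h(b)-h(a)=\sum_{j\geq1}\kappa^jM_j(Q)$, where $M_j(Q)$ is a function of the
large initial value $h=h(a)$ and is homogeneous of degree $j$ in $Q$. Write
$\omega_F=(h-P)^\alpha dF$, denote $\partial/\partial h$ by a dot, and let
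$\int\omega\eta$ be the iterated integral in which $\omega$ is integrated
first. The first two Melnikov functions are
$$M_1(Q)=\int_a^b\omega_Q,\qquad M_2(Q)=\int_a^b\omega_Q\,\dot\omega_Q .$$
The identity $M_1(Q)\equiv0$ means that all the moments $\int_a^bP^idQ$,
$i\geq0$, vanish. We call such $Q$ {\it solutions}. A change of variable shows
that every $M_j(Q)$ vanishes under the composition condition: {\it for some
polynomial $W$,
$$P,Q\in\C[W],\qquad W(a)=W(b).\eqno(*)$$}

The composition conjecture of \cite{bfy} predicted that every solution satisfies
$(*)$. Pakovich \cite{p02} refuted it: if two right compositional factors of $P$
of coprime degrees both identify $a$ with $b$, then their sum is a
counterexample. All counterexamples have since been described \cite{pm},
\cite{p13}. Briskin, Pakovich and Yomdin \cite{bpy1}, \cite{bpy2} proposed to
supplement the moments with $M_2$, and showed that this restores $(*)$ in low
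degrees, for instance for \eqref{e2} with $\deg P\leq9$, $\deg Q\leq 8$
(\cite{bpy2}, Theorem 4.4). In arbitrary degree, Pakovich \cite{p17} deduced
$(*)$ for real Abel equations from the vanishing of {\it all} the $M_j$. A
single Abel equation, by contrast, can have a center without $(*)$ \cite{ggs}.
We show that two Melnikov functions always suffice.

\vskip 0.2cm
\noindent{\bf Theorem 1.} {\it For each of the equations \eqref{e1}, \eqref{e2},
the identities $M_1(Q)\equiv M_2(Q)\equiv0$ hold if and only if $(*)$ holds.}
\vskip 0.2cm

This is a special case of a formula valid for all deformations. Call $W$ an
{\it $[a,b]$-factor} if $P\in\C[W]$ and $W(a)=W(b)$. Let $W_1,\dots,W_r$ be the
minimal $[a,b]$-factors, that is, those which are not polynomials in an
$[a,b]$-factor of smaller degree, taken up to $W\mapsto\lambda W+\mu$. Every
$[a,b]$-factor lies in some $\C[W_i]$.

\vskip 0.2cm
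\noindent{\bf Theorem 2.} {\it In \eqref{e1} or \eqref{e2}, let
$Q=\sum_{j\geq1}\e^jQ_j$ be any formal series with polynomial coefficients. For
non-empty $I\subset\{1,\dots,r\}$ let $\nu_I\leq\infty$ be the least $j$ with
$Q_j\notin\sum_{i\in I}\C[W_i]$, and put $\nu_\emptyset=0$. Then the order of
$y(b)-y(a)$ in $\e$ is exactly
$$\nu=\min_{I\subset\{1,\dots,r\}}(\nu_I+\nu_{I^c}).$$
If this order exceeds $2j$, then $Q_1,\dots,Q_j$ lie in one ring $\C[W_i]$.}
\vskip 0.2cm

The proof compares the monodromy of $M_2$ with its expansion at infinity. The
use of Puiseux series and of the tree of $P$ comes from \cite{pm} and the works
cited there. The study of Melnikov functions through iterated integrals over the
monodromy orbit of a loop comes from \cite{g}, \cite{mnop}. The additional
ingredient is a normal subgroup of the monodromy group which separates the
contributions of two factors $W_i$.

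We may assume that $P$ is monic. Let $n=\deg P$, $\zeta=e^{2\pi i/n}$, and let
$\Sigma=\{c_s\}$ consist of $P(a)$ and the critical values of $P$. Take a large
$h_0$, join it to the points $c_s$ by disjoint arcs, and let $g_s$ be the
corresponding generators of $\Gamma=\pi_1(\C\setminus\Sigma,h_0)$. Number them so
that $\sigma=g_1g_2\cdots$ is the large circle. The group $\Gamma$ permutes the
roots $z_j(h)\sim\zeta^jh^{1/n}$ of $P=h$ and so acts on $\C^n$. The vectors
$e_u=(\zeta^{ju})_j$, $u\in\Z/n$, are eigenvectors of $\sigma$ with distinct
eigenvalues $\zeta^u$. Hence $\Z/n$ splits into {\it classes} $R$ such that the
spaces $U_R={\rm span}\{e_u:u\in R\}$ are the irreducible submodules of $\C^n$.
The sets $\{0\}$ and $-R$ are classes. We say that an integer lies in a subset
of $\Z/n$ if its residue does. For $R\ne\{0\}$,
\begin{equation}\label{sum}
U_R=\bigoplus_s\,(g_s-1)U_R,
\end{equation}
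and the same holds for the dual module $U_R^*$. Indeed, the summands span by
irreducibility, and $\sum_s\rk(g_s-1)=n-1$ on $\C^n$ by the Riemann--Hurwitz
formula.

For a polynomial $F$ write $F(z_j)=\sum_{u\leq\deg F}f_u\zeta^{ju}h^{u/n}$, and
call those $u$ for which $f_u\neq0$ the {\it exponents} of $F$. Let $\A_R$ be the
space of polynomials with all exponents in $R$. Projecting $(F(z_j))_j$ to $U_R$
gives an equivariant vector of functions integral over $\C[h]$, which therefore
again comes from a polynomial. Thus $\C[x]=\bigoplus\A_R$, and $\A_R$ contains
polynomials of every positive degree lying in $R$. If $F\in\A_R$, then $\A_R$
contains $PF$ and a primitive of $P\,dF$.

Let $D$ be the set of degrees of right factors of $P$, including $1$ and $n$.
Put $d_i=\deg W_i$ and $\Omega=\bigcup d_i\Z$. We use the following known facts.

\vskip 0.1cm
\noindent(A) (\cite{pm}, Section 3.) A divisor $d$ of $n$ lies in $D$ if and only
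if $d\Z$ is a union of classes. For a right factor $W$ of degree $d$, the ring
$\C[W]$ consists of the polynomials with all exponents in $d\Z$. The set $D$ is
closed under $\gcd$ and $\lcm$.

\noindent(B) (\cite{pm}, Theorem 3.1.) If $U_R$ is defined over $\Q$, then
$R=d_0\Z\setminus\bigcup d'\Z$ for some $d_0\in D$, where $d'$ runs over the
proper multiples of $d_0$ in $D$.

\noindent(C) (\cite{pm}, Theorem 1.1.) The solutions form the space
$\sum\C[W_i]$. Equivalently, they are the polynomials with all exponents in
$\Omega$.

\noindent(D) (\cite{p13}, Theorem 5.3; see also \cite{bpy1}, Theorem 3.1.) We
have $r\leq3$. If $r=3$, then
$(d_1,d_2,d_3)=(2m_1w,\,2m_2w,\,m_1m_2m_3w)$ with $m_1,m_2,m_3$ odd.
\vskip 0.1cm

Call two classes $R,R'\subset\Omega$ a {\it mixed pair} if no $d_i\Z$ contains
both.

\vskip 0.2cm
\noindent{\bf Claim 1.} {\it {\rm(i)} A family of classes in $\Omega$ containing
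no mixed pair lies in one $d_i\Z$.

{\rm(ii)} For a mixed pair, $R+R'$ is disjoint from $\Omega$.

{\rm(iii)} Let a family of classes containing a mixed pair be labelled by
integers $o_R$ and $u_R\in R$. Among its mixed pairs minimizing $o_R+o_{R'}$,
exactly one maximizes $u_R+u_{R'}$.

{\rm(iv)} A mixed pair can be ordered so that, for some $d\in D$, we have
$R'\subset d\Z$ while $R$ meets at least two residue classes modulo $d$.}

\vskip 0.1cm
\noindent{\it Proof.} For $r=1$ there is nothing to prove. For $r=2$ the mixed
pairs are those with one class in $X_1=d_1\Z\setminus d_2\Z$ and the other in
$X_2=d_2\Z\setminus d_1\Z$. For $r=3$ call a multiple of $w$ even or odd
according to the parity of the quotient. By (D), the elements of $d_1\Z$ and
$d_2\Z$ are even, and the even elements of $d_3\Z$ lie in both of these groups.
So there is exactly one further kind of mixed pair, with one class in the set
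$X_3$ of odd elements of $d_3\Z$ and the other in $X_4=\Omega\setminus d_3\Z$.

A family as in (i) which meets $X_3$ avoids $X_4$, and one which avoids $X_3$
also avoids $X_1$ or $X_2$. This gives (i). The set $X_1+X_2$ avoids
$d_1\Z\cup d_2\Z$ and, for $r=3$, is even, whereas $X_3+X_4$ is odd and avoids
$d_3\Z$. This gives (ii). For each kind of pair, the optimization in (iii) is
done separately for the two classes, and has a unique result because the $u_R$
are distinct. The two kinds cannot tie, by parity.

For (iv), let $R\subset d_i\Z$, $R'\subset d_j\Z$ and $L=\lcm(d_i,d_j)$. If both
orderings fail, then $R\subset u+L\Z$ and $R'\subset v+L\Z$ for some $u\in R$,
$v\in R'$. Coordinatewise multiplication in $\C^n$ is equivariant and
$e_ue_v=e_{u+v}$, so a sum of unions of classes is a union of classes. Hence,
with $d=\gcd(u,v,L)$, every coset of $L\Z$ in $d\Z$ is a union of classes. By
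(A), there is a right factor $W$ of degree $d$ with exponents in $d+L\Z$. For
$l=\gcd(u,L)/d$ the exponents of $W^l$ lie in $d_i\Z$, so $W(a)^l=W(b)^l$. The
same holds for $l'=\gcd(v,L)/d$, which is coprime to $l$. Thus $W(a)=W(b)$, and
$d\Z$ lies in one of $d_1\Z,\dots,d_r\Z$. This is impossible, since $d\Z$
contains $R$ and $R'$. $\Box$
\vskip 0.2cm

Let $\gamma=[a,b]$. Analytic continuation of our integrals along $g\in\Gamma$
replaces $\gamma$ by a path $g\gamma$ from $a$ to $b$ in
$\C\setminus P^{-1}(h_0)$. Put $\delta_g=g\gamma\cdot\gamma^{-1}$.

\vskip 0.2cm
\noindent{\bf Claim 2.} {\it Let $F,G$ be polynomials and let $\Phi(h)$ be one of
the integrals
$$\int_a^b\frac{dF}{h-P},\qquad
\int_a^b\frac{dF}{\sqrt{h-P}}\,\frac{dG}{\sqrt{h-P}}.$$
If $\Phi$ is single-valued in $\C\setminus\Sigma$, then $\Phi\equiv0$.}

\vskip 0.1cm
\noindent{\it Proof.} Join a generic point to the points of $\Sigma$ by segments.
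The preimage of this star under $P$ is a tree containing $a$ and $b$, and
integration along the tree represents $\Phi$ outside the star. Let
$h\to c\in\Sigma$ outside a small sector around the segment ending at $c$. On the
path, $|h-c|/|h-P(x)|$ is bounded and tends to zero almost everywhere. Hence
$(h-c)\Phi(h)\to0$ by dominated convergence. A second star takes care of the
omitted sector. So $\Phi$ is entire, and it vanishes at infinity. $\Box$
\vskip 0.2cm

We shall use the standard rules
\begin{gather*}
\int_{pq}\omega\eta=\int_p\omega\eta+\int_q\omega\eta+\int_p\omega\int_q\eta,\\
\int_{p^{-1}}\omega\eta=\int_p\eta\omega=\int_p\omega\int_p\eta-\int_p\omega\eta .
\end{gather*}
For a loop $\delta$ they give
\begin{equation}\label{conj}
\int_{p\delta p^{-1}}\omega\eta-\int_\delta\omega\eta
=\int_p\omega\int_\delta\eta-\int_\delta\omega\int_p\eta .
\end{equation}
If $F$ is a solution, then $\omega_F$ and $\dot\omega_F$ have zero integrals over
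every $g\gamma$. For two such forms, therefore,
$\int_{g\gamma}\omega\eta-\int_\gamma\omega\eta=\int_{\delta_g}\omega\eta$, and
the last integral does not depend on the base point. For solutions $F,G$ put
$$B(F,G)=\int_a^b(\omega_F\dot\omega_G+\omega_G\dot\omega_F)
=\int_a^b(\omega_F\dot\omega_G-\dot\omega_F\omega_G).$$

Our main task is to exclude an identity
\begin{equation}\label{rel}
M_1(S)+\sum_iB(F_i,G_i)\equiv0
\end{equation}
of the following kind: $S$ is any polynomial, the sum is finite and non-empty,
$F_i\in\A_{R_i}$ and $G_i\in\A_{R_i'}$ are non-zero, each pair $R_i,R_i'$ is
mixed, and $\deg F_i+\deg G_i$ is maximal only for $i=1$. Write $R=R_1$,
$R'=R_1'$, $u=\deg F_1$, $v=\deg G_1$. As $B$ is symmetric, we may order this
pair and choose $d$ as in Claim 1(iv). Let $N$ be the smallest normal subgroup
of $\Gamma$ containing $\sigma^{n/d}$.

Let $C_h$ be $\C\setminus P^{-1}(h)$ if $\alpha$ is an integer, and the affine
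curve $t^2=h-P(x)$ if $\alpha=1/2$. The forms $\omega_F,\dot\omega_F$ are
holomorphic on $C_h$. Their cohomology classes are multivalued functions of $h$
with values in the $\Gamma$-module $H=H^1(C_{h_0},\C)$, and
$[\dot\omega_F]=\frac{d}{dh}[\omega_F]$. If $n$ does not divide $m=\deg F$, there
is a convergent Puiseux expansion
\begin{equation}\label{exp}
[\omega_F]=h^{\alpha+m/n}\big(c\,\phi_m+O(h^{-1/n})\big),\qquad c\neq0,
\end{equation}
where $\phi_m\neq0$ depends only on $m\bmod n$ and
$\sigma\phi_m=e^{2\pi i\alpha}\zeta^m\phi_m$. Indeed, for integer $\alpha$ we
identify $H$ with $\C^n$ by residues. Up to a constant factor, the residues of
$\omega_F$ are the derivatives of $F(z_j)$ of order $-\alpha$, so $\phi_m=e_m$.
For $\alpha=1/2$, the substitution $x=h^{1/n}X$ leads in the limit to the curve
$t^2=1-X^n$. On the cycles over $[\zeta^j,0]\cup[0,\zeta^{j+1}]$, each of the
forms $t\,d(X^m)$ and $d(X^m)/t$ has periods $(\zeta^m-1)\zeta^{jm}$, up to a
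positive factor. We let $\phi_m$ be the class with these periods. In this case
$\phi_1,\dots,\phi_{n-1}$ is a basis of $H$.

Let $K\subset H\otimes H$ be the span of all values of all branches of
$$\Theta(h)=\sum_i\big([\omega_{F_i}]\otimes[\dot\omega_{G_i}]
-[\dot\omega_{F_i}]\otimes[\omega_{G_i}]\big).$$
It is a $\Gamma$-submodule. By \eqref{exp}, the leading coefficient of $\Theta$
at infinity is a non-zero multiple of $(v-u)\,\phi_u\otimes\phi_v$. Since
$u\neq v$,
\begin{equation}\label{top}
\phi_u\otimes\phi_v\in K .
\end{equation}

\vskip 0.1cm
\noindent{\bf Claim 3.} {\it Identity \eqref{rel} is impossible if $\alpha$ is a
negative integer.}

\vskip 0.1cm
\noindent{\it Proof.} Let $\O$ be the normal subgroup of $\pi_1(C_{h_0},a)$
generated by the loops $\delta_g$. It is $\Gamma$-invariant, because
$g'\delta_g=\delta_{g'g}\delta_{g'}^{-1}$. Let $O\subset\C^n$ be the span of the
vectors of winding numbers of its elements around the $z_j$. The annihilator
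$O^\perp$ is a sum of modules $U_{R''}$. If $U_{R''}\subset O^\perp$ and
$F\in\A_{R''}$, then $\int_a^bdF/(h-P)$ is single-valued. By Claim 2 and (C),
this forces $R''\subset\Omega$.

Assume \eqref{rel}. The expression
$$\Psi(\delta)=\int_\delta\omega_S+
\sum_i\int_\delta(\omega_{F_i}\dot\omega_{G_i}-\dot\omega_{F_i}\omega_{G_i})$$
is additive and conjugation invariant on $\O$, and it vanishes on every
$\delta_g$. So it vanishes on $\O$.

Let $l$ be the order of the permutation $g_s$. Its cycles $Z$ are the clusters
of roots which merge as $h\to c_s$. The element $g_s^l$ acts on $C_{h_0}$ as the
product of the Dehn twists around these clusters, raised to the powers $l/|Z|$.
Take the base point outside the clusters. Then $g_s^l$ conjugates a simple loop
around $z_j$, $j\in Z$, by a loop which in homology winds $l/|Z|$ times around
each root of $Z$. Let $E$ be the operator on $\C^n$ which averages over the
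cycles of $g_s$, and let $f$ be the vector of winding numbers of $\delta\in\O$.
Apply \eqref{conj} to each letter of $\delta$. The equality
$\Psi(g_s^l\delta)=\Psi(\delta)$ then says that the bilinear form
$$(w,w')\mapsto\sum_jf_j\big((Ew)_jw'_j-w_j(Ew')_j\big)$$
vanishes on $\Theta(h)$, and hence on $K$. As $K$ and $O$ are invariant, this is
true for all $f\in O$ and all $\Gamma$-conjugates $E$ of the averaging operators.

Let $Y\subset U_R$ be the span of $Ne_u$. The group $N$ fixes all $e_m$ with
$m\in d\Z$, so \eqref{top} gives $Y\otimes e_v\subset K$. Hence for $w\in Y$ the
vector $(Ew)e_v-w(Ee_v)$, with coordinatewise products, lies in $O^\perp$. It is
also a combination of the $e_m$ with $m\in R+R'$, so it is zero by Claim 1(ii).
Therefore $Ew=\psi w$, where $\psi=(Ee_v)e_{-v}$ is fixed by $N$. It follows that
$$E\tau w=\psi\cdot\tau w=\tau(\psi w)=\tau Ew\qquad(\tau\in N,\ w\in Y).$$
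The vectors $w\in U_R$ satisfying $E\tau w=\tau Ew$ for all $E$ and all
$\tau\in N$ form a $\Gamma$-submodule. It is non-zero, so it is $U_R$.

In particular, $\sigma^{n/d}$ preserves each summand $(1-E)U_R=(g_s-1)U_R$ of
\eqref{sum}, and so commutes with the projections $\pi_s$ onto these summands.
Now
$$\pi_s(\sigma-1)=(g_s-1)g_{s+1}g_{s+2}\cdots,$$
and descending induction on $s$ shows that $\sigma^{n/d}$ commutes with every
$g_s$ on $U_R$. By Schur's lemma it is scalar there. This contradicts the choice
of $d$. $\Box$
\vskip 0.2cm

In the next three claims $\alpha=1/2$. For a class $R\neq\{0\}$ let $H_R$ be the
span of the $\phi_m$ with $m\in R$. Let $V_R$ be the span of those with
$m\not\equiv n/2$.

\vskip 0.2cm
\noindent{\bf Claim 4.} {\it {\rm(i)} $H_R$ is a $\Gamma$-module containing
$[\omega_F]$ and $[\dot\omega_F]$ for $F\in\A_R$. The classes in $H_R$ without
residues at infinity form the submodule $V_R$, and $\Gamma$ acts trivially on
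$H_R/V_R$. Every non-zero submodule of $H_R$ contains $V_R$.

{\rm(ii)} On $V_R$ we have $\sum_s\rk(g_s-1)\leq|R|$, and no $g_s$ has the
eigenvalue $-1$ or a Jordan block of size greater than two.

{\rm(iii)} $V_R$ has an invariant Hermitian form for which the $\phi_m$ are
orthogonal, positive for $0<m<n/2$, and negative for $n/2<m<n$. If $R=-R$, it
also has a non-degenerate invariant skew form.}

\vskip 0.1cm
\noindent{\it Proof.} We use the classical description of the monodromy of a
suspension (see \cite{agv}, and \cite{dr} for the Euler transform). Regard
$U^*=\bigoplus_{R\neq\{0\}}U_R^*$ as the space of $0$-cycles of degree zero on
$P^{-1}(h_0)$. A cycle $\delta\in(g_s-1)U^*$ vanishes along the arc leading to
$c_s$. It sweeps out a $1$-cycle $\hat\delta$ on $C_h$ with
$$\int_{\hat\delta}\omega_F=2\int_{c_s}^h\sqrt{h-c}\;d\langle\delta,F\rangle(c),
\qquad\langle\delta,F\rangle=\sum_j\delta_jF(z_j).$$
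The curve retracts onto the preimage of the arcs, so by \eqref{sum} the map
$\delta\mapsto\hat\delta$ extends to an isomorphism $U^*\to H_1(C_{h_0},\C)$.
Moving $h$ around $c_s$ in the integral gives, for $\delta\in(g_{s'}-1)U^*$,
\begin{equation}\label{pl}
g_s\hat\delta=-\widehat{g_s\delta}\quad(s'=s),\qquad
(g_s-1)\hat\delta=\pm\widehat{(g_s-1)\delta}\quad(s'\neq s),
\end{equation}
where the sign depends only on $s$ and $s'$.

Thus the image $T_R$ of $U_R^*$ is a submodule. The dual summand of $H$ contains
$[\omega_F]$ for $F\in\A_R$, so it equals $H_R$ by \eqref{exp} and a count of
dimensions. Let $T\subset T_R$ be a submodule with non-trivial action. By
\eqref{pl}, the space $\sum_s(g_s-1)T$ corresponds to a non-zero submodule of
$U_R^*$, and so $T=T_R$. Hence proper submodules of $T_R$ consist of invariant
cycles. The operator $\sigma$ has the eigenvalue $1$ only for even $n$, and then
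it is simple, with eigenvector the $\Gamma$-invariant loop around a point at
infinity. Dualizing, we get (i).

By \eqref{pl}, the image of $g_s-1$ on $T_R$ lies in the $s$-th summand given by
\eqref{sum}, and on this summand $g_s$ is diagonalizable without the eigenvalue
$-1$. This gives (ii). For (iii) use the forms $i\int\phi\wedge\bar\phi'$ and
$\int\phi\wedge\phi'$ on the compact curve. For $0<m<n/2$ the form $d(X^m)/t$ is
holomorphic there, and $\phi_{n-m}$ is proportional to $\bar\phi_m$. $\Box$

\vskip 0.2cm
\noindent{\bf Claim 5.} {\it Let $d\in D$, and let the class $R$ meet at least
two residue classes modulo $d$. Then for $u\in R$ the span $Y$ of $N\phi_u$
contains $V_R$.}

\vskip 0.1cm
\noindent{\it Proof.} Put $V=V_R$. The space $Y$ is stable under $N$ and
$\sigma$, and $\sigma^{n/d}$ is not scalar on $H_R$. If $Y\cap V=0$, then
$u\equiv n/2$, $Y=\C\phi_u$, and $N$ fixes $\phi_u$. By Claim 4(i), the submodule
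of $N$-fixed vectors would then be all of $H_R$, which is false. So
$Y\cap V\neq0$.

The module $V$ is irreducible. By Clifford's theory \cite{cl}, it is a direct
sum of $N$-isotypic components, which are permuted transitively by $\Gamma$ and
have a common multiplicity $\mu$. It is enough to show that $\sigma$ permutes
them transitively and that $\mu=1$.

The Hermitian form pairs each component $Z$ with exactly one component $Z^*$.
Call the spaces $Z+Z^*$ blocks; they are mutually orthogonal. Suppose that
$\sigma$ permutes $l\geq2$ blocks cyclically, and let $w$ be an eigenvector of
$\sigma^l$ in one of them, with eigenvalue $\lambda^l$. For the $l$ choices of
$\lambda$, the vectors $\sum_{j<l}\lambda^{-j}\sigma^jw$ are eigenvectors of
$\sigma$ on which the form takes the same value. They are multiples of
$\phi_{m+jn/l}$, $0\leq j<l$, for some $m$. But these indices meet both $(0,n/2)$
and $(n/2,n)$ modulo $n$, contrary to Claim 4(iii). So $\sigma$ fixes every
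block.

Let there be $l$ blocks, each of dimension $p$. If $g_s$ has $l_s$ cycles on the
set of blocks, then $\rk(g_s-1)\geq(l-l_s)p$, and $\sum(l-l_s)\geq2l-2$ by the
Riemann--Hurwitz formula. Hence $(l-2)p\leq|R|-\dim V$. The right side is zero
unless $n/2\in R$. In that case it is one, $R=-R$, and $\dim V=lp$ is even. So
$l\leq2$. Note now that an element $g_s$ which interchanges two complementary
subspaces has spectrum symmetric about zero, so by Claim 4(ii) it satisfies
$\rk(g_s-1)=\dim V$. If $l=2$, at least two of the $g_s$ interchange the blocks,
which exceeds the bound of Claim 4(ii). Thus $V=Z+Z^*$. If $Z\neq Z^*$, both
components are isotropic, and $\sigma$ interchanges them because it has no
isotropic eigenvector. This proves transitivity.

Next we show that $\mu=1$ when $n/2\in R$. Every Galois conjugate of $U_R$
contains $e_{n/2}$, so $U_R$ is defined over $\Q$ and (B) applies. There $n/d_0$
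is even and every $n/d'$ is odd. So the greatest common divisor $d_*$ of the $d'$
is itself a proper multiple of $d_0$ in $D$, and $R=d_0\Z\setminus d_*\Z$. The
number $L=\lcm(d_0,d)\in D$ differs from $d_0$ by hypothesis, so $d_*$ divides
$L$. Hence all eigenspaces of $\sigma^{n/d}$ on $H_R$ have dimension $n/L$, and
there are at least two of them. On $V$ one of these dimensions drops by one.
Since $\mu$ divides all the dimensions on $V$, we get $\mu=1$.

Finally, let $n/2\notin R$, so that $\sum\rk(g_s-1)\leq\dim V$. If $Z\neq Z^*$,
some $g_s$ interchanges them and the other generators act trivially, which
contradicts irreducibility. So $V$ is isotypic. By Clifford's theory,
$V=V'\otimes V''$ and $g_s=g_s'\otimes g_s''$, where both families $\{g_s'\}$,
$\{g_s''\}$ are irreducible, $N$ acts on $V''$ by scalars, and $\dim V''=\mu$.
Since $\sigma^{n/d}$ is not scalar, $\dim V'\geq2$. Suppose that $\mu\geq2$, and
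put
$$p_s=\min_\lambda\rk(g_s'-\lambda)/\dim V'<1.$$
The $g_s'$ have no common eigenvector, so $\sum p_s\geq1$. Putting $g_s''$ in
triangular form, with diagonal entries $\beta$, we find
$$\rk(g_s-1)\geq\sum_\beta\rk(\beta g_s'-1)\geq p_s\dim V .$$
Therefore all these inequalities are equalities, and the same holds with the two
factors interchanged, with the same numbers $p_s$. In particular, for each
eigenvalue $\beta$ of one factor of $g_s$, the $\beta^{-1}$-eigenspace of the
other factor has relative dimension $1-p_s$.

If $g_s\neq1$ on $V$, then $p_s>0$ and neither factor is scalar. One of them has
two distinct eigenvalues, since otherwise $g_s$ would have a Jordan block of size
at least three. Hence $p_s\geq1/2$. It follows that exactly two generators act
non-trivially, each with $p_s=1/2$, and that their factors are diagonalizable
with eigenvalues $\beta_1,\beta_2$ and $\beta_1^{-1},\beta_2^{-1}$. Two operators
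satisfying quadratic equations act irreducibly only in dimension at most two. So
$\dim V'=\dim V''=2$ and $\det g_s'\det g_s''=1$. The product of the determinant
forms on $V'$ and $V''$ is then a non-degenerate invariant symmetric form on $V$.
The spectrum of $\sigma$ is thus closed under inversion, so $R=-R$, and $V$ also
has the skew form of Claim 4(iii). This contradicts Schur's lemma. $\Box$

\vskip 0.2cm
\noindent{\bf Claim 6.} {\it Identity \eqref{rel} is impossible if $\alpha=1/2$.}

\vskip 0.1cm
\noindent{\it Proof.} The function $B(F_i,G_i)$ expands in integer powers of $h$,
and $M_1(S)$ in half-integer powers. So \eqref{rel} implies
$\sum B(F_i,G_i)\equiv0$.

The integral of $d\log(h-P)$ vanishes over $\gamma$, and hence over $g\gamma$. So
$\delta_g$ lifts to a loop on $C_{h_0}$. Our forms are odd under the involution
$t\mapsto-t$, and their iterated integrals of length two do not depend on the
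lift. Move the base point to the branch point $z_0$. The fundamental group is
generated by the loops $\lambda$ which run from $z_0$ to another branch point and
return on the other sheet. The involution reverses $\lambda$, so
$$\int_\lambda\omega\eta=\int_\lambda\eta\omega
=\frac12\int_\lambda\omega\int_\lambda\eta .$$
Consequently there is a linear form $b_g$ on $H\otimes H$, depending only on $g$,
such that
$$\int_{g\gamma}\omega\eta-\int_\gamma\omega\eta=b_g([\omega]\otimes[\eta])$$
whenever $\omega,\eta$ are among the forms $\omega_F,\dot\omega_F$ with $F$ a
solution. Thus every $b_g$ vanishes on $\Theta(h)$, and hence on $K$.

The group $N$ acts on $H_{R'}$ by scalars. By \eqref{top} and Claim 5, $K$
contains $V_R\otimes\phi_v$. It therefore contains $V_R\otimes\widetilde V$,
where $\widetilde V$ is the module generated by $\phi_v$. By Claim 4(i),
$\widetilde V\supset V_{R'}$, and clearly $\widetilde V=H_{R'}$ if $R'=\{n/2\}$.
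Choose non-zero $F\in\A_R$ and $G\in\A_{R'}$. If one of the two classes contains
$n/2$ along with other elements, it is symmetric, and we take the corresponding
polynomial of degree less than $n/2$. Its form $\dot\omega$ then has no residue
at infinity. In all cases $[\dot\omega_F]\otimes[\dot\omega_G]\in K$ for every
$h$.

It follows that $\int_a^b\dot\omega_F\dot\omega_G$ is single-valued, and it
vanishes by Claim 2. Its coefficient at $1/h$ gives $\int_a^bF\,dG=0$. At least
one of $R,R'$ does not contain $n/2$. So the same argument applies either with
$F$ replaced by $P^iF$ or with $dG$ replaced by $P^idG$, and
$$\int_a^bP^iF\,dG=0,\qquad i\geq0 .$$
Thus a primitive of $F\,dG$ is a solution. Its degree lies in $R+R'$, which
contradicts (C) and Claim 1(ii). $\Box$
\vskip 0.2cm

We can now prove Theorem 2. Decompose $Q$ into its components in the spaces
$\A_R[[\e]]$. Let $o_R\geq1$ be the order in $\e$ of the component corresponding
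to $R$, and let $F_R$ be its first non-zero coefficient. By (A), for
$I\neq\emptyset$ the number $\nu_I$ is the least $o_R$ with
$R\not\subset\bigcup_{i\in I}d_i\Z$. Two classes in $\Omega$ form a mixed pair
exactly when, for some $I$, the first lies in no $d_i\Z$ with $i\in I$ and the
second in no $d_i\Z$ with $i\notin I$. Hence
\begin{equation}\label{nu}
\nu=\min\Big\{\min_{R\not\subset\Omega}o_R,\
\min_{R,R'\ {\rm mixed}}(o_R+o_{R'})\Big\}.
\end{equation}

Expand each $M_j(Q)$ by multilinearity. A term whose arguments lie in one ring
$\C[W_i]$ vanishes, because it is an iterated integral over a closed path in the
$W_i$-plane, of forms that for large $h$ are holomorphic in a disc containing
this path. By Claim 1(i), every other term involves a mixed pair or a class
outside $\Omega$. So the displacement is zero if $\nu=\infty$, and otherwise
$$h(b)-h(a)=\e^\nu\Big(\kappa M_1(Q_\nu)+\kappa^2\sum B(F_R,F_{R'})\Big)
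+O(\e^{\nu+1}),$$
where the sum is over the unordered mixed pairs with $o_R+o_{R'}=\nu$. If there
are no such pairs, then $Q_\nu$ has an exponent outside $\Omega$, and
$M_1(Q_\nu)\not\equiv0$ by (C). If there are, Claim 1(iii) with $u_R=\deg F_R$
shows that the vanishing of the coefficient of $\e^\nu$ would be an identity of
the form \eqref{rel}. Claims 3 and 6 exclude this. So $h(b)-h(a)$, and with it
$y(b)-y(a)$, has order exactly $\nu$. The last assertion of Theorem 2 follows
from \eqref{nu} and Claim 1(i). Applying it to the deformation $\e Q$ with $j=1$
gives Theorem 1.

In particular, for every counterexample $P,Q$ of \cite{p02} the displacement for
$\e Q$ has order exactly two. To see that the other statements are sharp, take
the Chebyshev polynomial $P=T_6$ and $b=-a=\sqrt3/2$, so that $W_1=T_2$ and
$W_2=T_3$. For $Q=\e^iT_2+\e^jT_3$ the order is $i+j$. Thus the bound $2j$ in
Theorem 2 cannot be lowered. For $Q=F(T_2)+T_3$ we have $M_1\equiv0$, and $M_2$
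is linear in $F$. Any prescribed finite number of its coefficients can therefore
be made zero with $F(T_2)\notin\C[T_6]$, that is, without $(*)$. So in Theorem 1
the identity $M_2\equiv0$ cannot be replaced by a fixed finite number of its
coefficients, even for fixed $P$. The proofs use that $\alpha$ is a negative
integer or $1/2$, and we leave open the equations $y'=P'y^m+Q'y^k$ leading to
other values of $\alpha$.

\begin{thebibliography}{99}

\bibitem{agv} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko,
{\it Singularities of differentiable maps, Vol. II}, Birkh\"auser, 1988.

\bibitem{bfy} M. Briskin, J.-P. Fran\c{c}oise, Y. Yomdin, {\it Center conditions,
compositions of polynomials and moments on algebraic curves}, Ergodic Theory
Dynam. Systems 19 (1999), 1201--1220.

\bibitem{bpy1} M. Briskin, F. Pakovich, Y. Yomdin, {\it Algebraic geometry of the
center-focus problem for Abel differential equation}, Ergodic Theory Dynam.
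Systems 36 (2016); arXiv:1211.1296.

\bibitem{bpy2} M. Briskin, F. Pakovich, Y. Yomdin, {\it Parametric center-focus
problem for Abel equation}, Qual. Theory Dyn. Syst. 13 (2014); arXiv:1312.1609.

\bibitem{cl} A. H. Clifford, {\it Representations induced in an invariant
subgroup}, Ann. of Math. 38 (1937), 533--550.

\bibitem{dr} M. Dettweiler, S. Reiter, {\it Middle convolution of Fuchsian systems
and the construction of rigid differential systems}, J. Algebra 318 (2007),
1--24.

\bibitem{g} L. Gavrilov, {\it Higher order Poincar\'e--Pontryagin functions and
iterated path integrals}, Ann. Fac. Sci. Toulouse Math. 14 (2005), 663--682.

\bibitem{ggs} J. Gin\'e, M. Grau, X. Santallusia, {\it A counterexample to the
composition condition conjecture for polynomial Abel differential equations},
Ergodic Theory Dynam. Systems 39 (2019), 3347--3352.

\bibitem{mnop} P. Marde\v{s}i\'c, D. Novikov, L. Ortiz-Bobadilla,
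J. Pontigo-Herrera, {\it Bounding the length of iterated integrals of the first
nonzero Melnikov function}, Mosc. Math. J. 18 (2018); arXiv:1703.03837.

\bibitem{p02} F. Pakovich, {\it A counterexample to the ``composition
conjecture''}, Proc. Amer. Math. Soc. 130 (2002), 3747--3749.

\bibitem{p13} F. Pakovich, {\it Generalized ``second Ritt theorem'' and explicit
solution of the polynomial moment problem}, Compos. Math. 149 (2013), 705--728.

\bibitem{p17} F. Pakovich, {\it Solution of the parametric center problem for the
Abel differential equation}, J. Eur. Math. Soc. 19 (2017); arXiv:1407.0150.

\bibitem{pm} F. Pakovich, M. Muzychuk, {\it Solution of the polynomial moment
problem}, Proc. Lond. Math. Soc. 99 (2009), 633--657.

\end{thebibliography}

\end{document}
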